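\documentclass[12pt,reqno,oneside]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\comp}{comp}

\begin{document}
\title[A direct count of forests]{A direct count of forests by proper vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex of a labeled rooted forest is \emph{proper} if it has no smaller
descendant. Gessel and Seo refined Cayley's formula by showing that forests on
$n$ vertices are counted, by proper vertices and trees, by the product
\[c\prod_{i=1}^{n-1}(ia+(n-i)b+c).\]
We prove this by the multiplication principle alone. The vertices are chosen
one at a time, each vertex gives one factor, and the three terms of a factor
are the three ways of choosing that vertex. The same count gives the
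three-variable formulas for $k$-ary trees and $k$-colored ordered forests.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cayley \cite{cayley}, the set $[n]=\{1,\dots,n\}$ carries
exactly $(n+1)^{n-1}$ forests of rooted trees. Extending Seo's work \cite{seo}
on Postnikov's hook length formula, Gessel and Seo \cite{gs} proved that when
these forests are weighted by their numbers of proper vertices and of trees,
Cayley's number becomes
\begin{equation}
\label{e-P}
P_n(a,b,c)=c\prod_{i=1}^{n-1}\bigl((n-i)a+ib+c\bigr).
\end{equation}
(We have listed the factors in reverse order.) Our purpose is to read this
product directly off the forests.

Two proofs appear in \cite{gs}. The first solves a differential equation for a
generating function. The second exchanges two labels, deletes a vertex,
reweights what is left, and solves a recurrence in which $c$ is replaced by
$b+c$. Seo and Shin \cite{ss} then gave a bijective proof with the reverse
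Pr\"ufer code. They encode a tree as a word, decode the word through trees with
one unlabeled leaf, using a substitution rule for labels already taken, and
separate three cases to decide whether that leaf becomes proper. The proof
below needs no generating function, recurrence, relabeling, or code. It cuts
the forest into paths and counts the ways of writing the paths down.

The paths themselves are not new, and \cite{ss} is the closest earlier work:
the reverse Pr\"ufer algorithm runs through the same paths from the top down.
They are also used up one after another if the second proof in \cite{gs} is
iterated, and similar paths underlie the Foata--Fuchs proof of Cayley's formula
\cite{ff,abdmm}. We read them from the bottom up, as in Wilson's algorithm
\cite{wilson}, and we decide at each vertex whether to continue or to start
afresh, as in Feller's construction of a permutation from its cycles
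\cite{feller}. The simplification comes from combining this order with
\emph{choosing the point of attachment of a path when the path begins}. The
label and the weight of every vertex are then settled at the moment it is
chosen. Hou \cite{hou} has studied proper vertices by an insertion algorithm;
we have not been able to consult that paper, so our comparison does not
cover it.

Section \ref{s-forests} contains the proof for forests. In Sections
\ref{s-kary} and \ref{s-ordered} we apply it to $k$-ary trees and $k$-colored
ordered forests. Seo and Shin remark, without details, that a variant of their
algorithm counts $k$-ary and ordered trees by proper vertices alone. Here we
obtain the full formulas of \cite{gs}, including the number of components.

\section{Counting forests by proper vertices}
\label{s-forests}

All trees are rooted, and $n\ge1$ throughout. We count a vertex among its own
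ancestors and descendants. A vertex is \emph{proper} if it is the least of its
descendants, and \emph{improper} otherwise. We write $\prop F$ and $\tree F$
for the numbers of proper vertices and of trees of a forest $F$.

\begin{theorem}[{\cite[Theorem 6.1]{gs}}]
\label{t-main}
As $F$ ranges over the forests on $[n]$,
\[
\sum_F a^{n-\prop F}\,b^{\prop F-\tree F}\,c^{\tree F}=P_n(a,b,c).
\]
\end{theorem}

\begin{proof}
Visit the vertices of $F$ in a sequence of \emph{climbs}: start at the least
unvisited vertex, move up as long as there is an unvisited parent, and repeat.
The top of a climb is either a root or a child of a vertex in an earlier climb,
which we call its \emph{anchor}. The climbs that start at vertices less than
$v$ visit exactly the ancestors of $1,\dots,v-1$, so $v$ starts a climb if and
only if $v$ is proper. Hence the weight of $F$ has a factor $a$ for each vertex
that continues a climb, $b$ for each climb with an anchor, and $c$ for each
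climb without one.

Conversely, divide $[n]$ into any sequence of paths, each starting at the least
vertex not on an earlier path, and give each path at most one anchor on an
earlier path. These are the climbs and anchors of exactly one forest. Indeed,
they prescribe every parent, and no cycle arises, since a parent lies further
along the same path or on an earlier one.

Now choose the climbs one vertex at a time, fixing the anchor of each climb
when it starts. The first vertex is $1$ and contributes $c$. When $i$ vertices
have been chosen, the next vertex does one of three things:
\begin{itemize}
\item it continues the current climb, and is any of the $n-i$ unused vertices;
\item it starts a climb anchored at any of the $i$ used vertices;
\item it starts a climb with no anchor.
\end{itemize}
In the last two cases it must be the least unused vertex. So it contributes
$(n-i)a+ib+c$, whatever the earlier choices were, and multiplying gives
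\eqref{e-P}.
\end{proof}

For example, write $u\to v$ when $v$ is the parent of $u$, and take the forest
on $[7]$ with $1\to7\to5$, $\;2\to6\to5$, and $4\to3$. Its climbs are
$(1,7,5)$ with no anchor, $(2,6)$ with anchor $5$, $(3)$ with no anchor, and
$(4)$ with anchor $3$. In this order the vertices have weights
$c,a,a,b,a,c,b$.

Gessel and Seo noted that they had no bijection for the symmetry
$P_n(a,b,c)=P_n(b,a,c)$. One can be read off from the proof. We claim no
priority for it: one can also be extracted from \cite{ss}, and as we recall,
the symmetry is treated in \cite{hou}.

\begin{cor}
There is an explicit involution on the forests on $[n]$ that preserves
$\tree F$ and exchanges $n-\prop F$ with $\prop F-\tree F$.
\end{cor}

\begin{proof}
For $1\le i\le n-1$, record the choice made after $i$ vertices as $x_i=r$ if
the climb continues to the $r$th smallest unused vertex, as $x_i=-r$ if a new
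climb is anchored at the $r$th smallest used vertex, and as $x_i=0$ otherwise.
Forests correspond bijectively to integer sequences with $-i\le x_i\le n-i$.
The map $(x_1,\dots,x_{n-1})\mapsto(-x_{n-1},\dots,-x_1)$ preserves these
bounds and the number of zeros, and it exchanges the numbers of positive and
negative terms.
\end{proof}

\section{$k$-ary trees}
\label{s-kary}

In a \emph{$k$-ary tree} on $[n]$, every vertex has $k$ numbered slots, each of
which is empty or holds one child. (The empty slots are the unlabeled leaves
of \cite{gs}.) Let $k\ge2$. The \emph{exit} of a vertex $v$ is its second slot
if the least descendant of $v$ lies in the subtree in its first slot, and is
its first slot otherwise. The \emph{decomposing path} of a $k$-ary tree $T$
starts at the root and follows exits until it meets an empty one. Let $\comp T$
be the number of vertices on this path.

\begin{theorem}[{\cite[Theorem 7.3]{gs}}]
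For $k\ge2$, as $T$ ranges over the $k$-ary trees on $[n]$,
\[
\sum_T a^{n-\prop T}\,b^{\prop T-\comp T}\,c^{\comp T}=P_n(ka,(k-1)b,c).
\]
\end{theorem}

\begin{proof}
Choose the climbs as in Theorem \ref{t-main}, together with the slots that
their vertices occupy. Every climb but the first now has an anchor. Suppose
that $i\ge1$ vertices have been chosen. To continue the climb, we pick an
unused vertex and one of its slots to hold the preceding vertex, in $k(n-i)$
ways. If instead a new climb starts, then the $i$ used vertices form a $k$-ary
tree with $ki-(i-1)=(k-1)i+1$ empty slots, and we pick one of these to hold the
top of the new climb.

The least descendant of a vertex is the start of its climb. So the exit of a
vertex is its first slot not occupied by a vertex of the same climb, and later
climbs do not change it. In particular, the exit of the top of a climb is empty
when that climb has just been added. Thus the first climb gives $\comp=1$. A
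later climb increases $\comp$ by one if it is put in the empty slot that ends
the current decomposing path, and otherwise leaves $\comp$ unchanged.

The first vertex therefore contributes $c$, and the vertex chosen after $i$
others contributes $k(n-i)a+(k-1)ib+c$.
\end{proof}

\section{Ordered forests}
\label{s-ordered}

Let $k\ge1$. In a \emph{$k$-colored ordered forest}, the roots are arranged in
a list, and the children of each vertex are arranged in $k$ possibly empty
lists, one for each color. For such a forest $F$, let $\comp F$ be the number
of left-right minima in the list of roots, that is, the number of roots smaller
than every root to their left.

\begin{theorem}[{\cite[Theorem 8.3]{gs}}]
\label{t-ordered}
As $F$ ranges over the $k$-colored ordered forests on $[n]$,
\[
\sum_F a^{n-\prop F}\,b^{\prop F-\comp F}\,c^{\comp F}=P_n(ka,(k+1)b,c).
\]
\end{theorem}

\begin{proof}
Reordering the trees of $F$ does not change $\prop F$. Over all orderings of a
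given set of trees, the number of left-right minima has the same distribution
whether we compare the trees by their roots or by their least vertices. So we
may compute $\comp F$ from the least vertices.

Choose the climbs as in Theorem \ref{t-main}, and suppose that $i\ge1$ vertices
have been chosen. To continue the climb, we pick an unused vertex and one of
its lists to hold the preceding vertex, in $k(n-i)$ ways. If instead a new
climb starts, then the $i$ used vertices form a $k$-colored ordered forest.
Its $ki+1$ lists have $i$ entries in all, so there are $(k+1)i+1$ positions at
which to insert the top of the new climb.

The least vertex of each existing tree is the start of an earlier climb, so it
is smaller than every vertex of the new climb. Hence $\comp$ increases by one
if we pick the front of the list of roots, and is otherwise unchanged. The
first vertex therefore contributes $c$, and the vertex chosen after $i$ others
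contributes $k(n-i)a+(k+1)ib+c$.
\end{proof}

\begin{cor}[{\cite[Theorem 8.1]{gs}}]
As $T$ ranges over the $k$-colored ordered trees on $[n]$,
\[
\sum_T u^{\prop T}=-P_n(k,(k+1)u,-u).
\]
\end{cor}

\begin{proof}
In the proof of Theorem \ref{t-ordered}, forbid the two positions beside the
root and give every climb weight $u$. The sum is then
$u\prod_{i=1}^{n-1}\bigl(k(n-i)+((k+1)i-1)u\bigr)$.
\end{proof}

\end{document}
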